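\documentclass[aps,prl,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{A cold-atom elevator for any atom number:\\
From the edge exponent to the provable preparation of Laughlin states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lifting the energy of a particle reservoir can fill an empty system with a $\nu=1/2$ Laughlin state, as simulations with a few atoms have shown. We prove that this works for every atom number $N$, for bosons with contact interactions in the lowest Landau level coupled to a condensate. Starting from the recently established bulk gap, we first derive the law $n^{-1/4}$, predicted by edge theory, for the amplitude to add an atom to a droplet of $n$ atoms. We then bound all errors of the driven many-body evolution. For any $\delta>0$, explicit slow lifts reach a fixed fidelity in a time $O(N^{3/2+\delta})$. Repeated pulses, with two calibrated parameters per atom, reduce this time to $O(N^{5/4+\delta})$.
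\end{abstract}

\maketitle

\paragraph{Introduction.}
Fractional quantum Hall states of two or three atoms have been realized in optical lattices and rotating traps~\cite{Leonard,Lunt,Kwan}. Proposals for larger droplets include ramps at fixed atom number~\cite{Popp,Andrade} and the merging of small patches~\cite{Palm}. Their speed is set by finite-size gaps, which are known only from simulations.

Another route is to feed the droplet from a reservoir. In the ``cold-atom elevator'' of Wang \emph{et al.}~\cite{Wang}, a slow lift of the reservoir energy produces a Laughlin-type state on $4\times4$ sites. The minimal gap was found to shrink with the system size, which left the scalability of the method open. Tabarelli de Fatis \emph{et al.}~\cite{Tabarelli} recently simulated the injection of up to eight atoms from a condensate into the lowest Landau level (LLL). Growth one particle at a time had been proposed by Grusdt \emph{et al.}~\cite{Grusdt}, using flux insertion, with a perturbative estimate $T\sim N^{3/2}$ for the time needed at fixed fidelity. Dutta and Mueller~\cite{Dutta} proposed instead to drive cavity polaritons from each Laughlin state to the next by adiabatic passage. To our knowledge, none of these schemes has a proven polynomial bound on its duration.

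The situation has changed with the proofs of a uniform gap for the Laughlin parent Hamiltonians, for fermions~\cite{OpenAI,Scheer} and for bosons~\cite{Seidel}. This gap does not by itself solve the preparation problem. The rate of injection is set by a matrix element at the gapless edge. Moreover, the coupling to the reservoir is an unbounded operator, so that it is not a small perturbation in norm.

Here we resolve both issues, using the Hamiltonian of Ref.~\cite{Tabarelli} and the ladder of states of Ref.~\cite{Dutta}. We determine the scaling of the edge matrix element, and then analyze two protocols: (i) slow lifts, which need no many-body calibration, and (ii) repeated pulses, which are faster. Complete proofs are given in the Supplementary Material.

\paragraph{Setting and main result.}
Let $a_m$ annihilate a boson in the LLL orbital of angular momentum $m\geq0$. The contact interaction is $H=\sum_{i<j}P_{ij}$, where $P_{ij}$ projects on zero relative angular momentum~\cite{Cooper}. This fixes the unit of energy, and we set $\hbar=1$. The target is the normalized Laughlin state
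\begin{equation}
\Psi_N\propto\prod_{i<j\le N}(z_i-z_j)^2\,e^{-\sum_i|z_i|^2/2},
\end{equation}
and $\Psi_0$ denotes the empty system.

We rely on one external many-body result. There is a $\gamma>0$ such that, on the plane and for every atom number,
\begin{equation}
\operatorname{spec}H\subset\{0\}\cup[\gamma,\infty).
\label{gap}
\end{equation}
Seidel and Tang obtain $\gamma=3/250$; see Sec.~I\,F and Eq.~(29) of Ref.~\cite{Seidel}, and the archived proof cited there. The value of $\gamma$ only affects our constants.

The reservoir is a condensate in a second internal state. A Raman coupling of winding number $m$ addresses only the LLL orbital $m$, whatever its radial profile. The full Hamiltonian is
\begin{equation}
H_{\rm el}(t)=H+\omega\hat L-\epsilon_R(t)\hat N+\Omega(t)\,(a_m+a_m^\dagger).
\label{model}
\end{equation}
Here $\hat N$ and $\hat L$ are the atom number and angular momentum of the system, $\omega\ge0$ describes a harmonic trap, and $\epsilon_R$ is the reservoir energy. Both protocols consist of steps $n=0,\dots,N-1$, with
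\begin{equation}
m=2n,\qquad \epsilon_R(t)=2n\omega+\Delta(t).
\end{equation}
The coupling $\Omega$ vanishes between steps.

\emph{Theorem 1.} For every $\delta>0$ there is a constant $C_\delta$ with the following property. For all $N\geq1$ and $0<\eta<1$, the exact evolution under Eq.~\eqref{model}, with $|\Omega|,|\Delta|\le1$, takes the empty system to within a norm distance $\eta$ of $\Psi_N$, up to a phase, in a time
\begin{align}
T&\le C_\delta\,N^{3/2}(N/\eta)^\delta &&\text{(slow lifts)},\label{Tlift}\\
T&\le C_\delta\,N^{5/4}(N/\eta)^\delta &&\text{(repeated pulses)}.\label{Tpulse}
\end{align}

The fidelity of the entire $N$-body state is thus at least $1-\eta^2$. No measurement or postselection takes place during the sequence.

\paragraph{The edge matrix element.}
During step $n$, the operator $\hat L-2n\hat N$ is conserved. The sector of $\Psi_n$ contains exactly two zero modes of $H$, namely $\Psi_n$ and $\Psi_{n+1}$, so that edge excitations without interaction energy are excluded by symmetry. Projected on these two states, Eq.~\eqref{model} becomes, up to a multiple of the identity,
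\begin{equation}
\begin{pmatrix}0&\Omega\sqrt{Z_n}\\ \Omega\sqrt{Z_n}&-\Delta\end{pmatrix},
\quad Z_n=|\langle\Psi_{n+1},a_{2n}^\dagger\Psi_n\rangle|^2.
\label{two}
\end{equation}
The number $Z_n$ is also the occupation of the outermost orbital of $\Psi_{n+1}$. Wen's edge theory predicts $Z_n\propto n^{-1/2}$~\cite{Wen}; see also Ref.~\cite{Mitra}. We prove this law for the microscopic wave function.

\emph{Theorem 2.} There is a constant $A\geq1/(2\sqrt\pi)$ such that
\begin{equation}
Z_n=A\,n^{-1/2}+O(n^{-1}\ln^5n).
\label{edge}
\end{equation}

The proof compares the weights for adding and for removing an atom at zero interaction energy,
\begin{equation}
d(m)=\|Pa_m^\dagger\Psi_n\|^2-\|a_m\Psi_n\|^2,
\label{d}
\end{equation}
where $P$ projects on $\ker H$. Symmetry expresses five consecutive values of $d$ through $Z_{n-1}$ and $Z_n$. The bulk gap forces $d$ to be smooth on the scale of a magnetic length, which spans about $\sqrt n$ orbitals at the edge. The fourth difference of these five values is therefore small:
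\begin{equation}
\frac{2n+3}{2n+2}\,Z_n-Z_{n-1}=O(n^{-2}\ln^5n).
\label{rec}
\end{equation}
This recursion fixes the exponent, and Hadamard's inequality bounds $A$ from below (Sec.~II).

\paragraph{Injection by slow lifts.}
Fix a smooth profile $u(s)$ on $[0,1]$ that is positive in the interior, has unit integral, and vanishes with all its derivatives at both ends. An example is $u\propto e^{-1/s(1-s)}$. Let $\Lambda\ge1$ be a slowness parameter. Each step lasts $\tau=\Lambda^2\sqrt N$, and with $s=t/\tau$ we set
\begin{equation}
\Omega=\frac{(n+1)^{1/4}}{\Lambda\sqrt N}\,u(s),\qquad
\Delta=\frac{2s-1}{\Lambda\sqrt N}.
\label{lift}
\end{equation}
For $\omega\ge1/(\Lambda\sqrt N)$, the reservoir rises monotonically and delivers one atom at each level $2n\omega$.

By Theorem 2, the splitting of the matrix~\eqref{two} is of order $\Lambda/\tau$ throughout every step. To go beyond this projection, we show that every finite sequence of virtual transitions out of $\Psi_n$ or $\Psi_{n+1}$ has an amplitude bounded independently of $n$ (Sec.~III). For every integer $M\geq2$, the total error is then at most $C_MN\Lambda^{-M}$ (Sec.~IV), which gives Eq.~\eqref{Tlift}. The schedule~\eqref{lift} requires knowledge of the single-particle resonances $2n\omega$, but not of $Z_n$.

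\paragraph{Faster injection by repeated pulses.}
The coupling in Eq.~\eqref{lift} is weak, so that light shifts of order $\Omega^2$ stay below the splitting $\Omega\sqrt{Z_n}$. A stronger coupling can be used if these shifts are compensated. Consider the following cycle: (i) apply the pulse
\begin{equation}
\Omega(t)=\frac{\lambda_n}{\Lambda}\,u(t/\Lambda),\qquad\Delta=0,
\label{pulse}
\end{equation}
for a time $\Lambda$; (ii) hold the reservoir at $\Delta=\varphi_n/\Lambda$ for a time $\Lambda$, with $\Omega=0$.

Up to an error $O(\Lambda^{-M})$, the pulse rotates the doublet $(\Psi_n,\Psi_{n+1})$. The hold adjusts the relative phase so that successive rotations add up. Terms of higher order in $\lambda_n$ could cancel the small transfer amplitude $\lambda_n\sqrt{Z_n}$, but we show that they cannot do so for all pulse areas. Consequently, there are values $\lambda_n\in[0,1/\Lambda]$ and $\varphi_n\in[-\pi,\pi]$ for which
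\begin{equation}
k_n=\big\lceil 2\pi M^2\Lambda/\sqrt{Z_n}\,\big\rceil
\label{kn}
\end{equation}
cycles complete the step (Sec.~V). These two values must be calibrated once, as for a Rabi frequency and a light shift. The whole sequence lasts $O(\Lambda^2N^{5/4})$ and has an error $O(N^{5/4}\Lambda^{1-M})$, which gives Eq.~\eqref{Tpulse}.

The exponent $5/4$ matches the speed limit of the projected model~\eqref{two}. There, a complete transfer requires $\int|\Omega|\,dt\ge\pi/(2\sqrt{Z_n})$, and these areas add up to order $N^{5/4}$ by Theorem 2. The excited states therefore cost only an arbitrarily small power of $N$.

\paragraph{Concluding remarks.}
Injection from a reservoir prepares Laughlin states of any size in a time that grows only slightly faster than $N$, using contact interactions and one-body controls. Our theorems concern the continuum LLL, with rotational symmetry and without losses. They do not cover the Harper-Hofstadter lattice of Ref.~\cite{Wang}. The constants have not been optimized, and we claim no advantage over the ramps of Ref.~\cite{Tabarelli} for a few atoms. It would be interesting to remove the calibration from Eq.~\eqref{Tpulse}, and to find out whether injecting many atoms per step allows for a sublinear time.

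\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\Large\bfseries Supplementary Material}
\end{center}

Throughout, $C$ and the constants in $O(\cdot)$ may depend on $\gamma$, on the profile $u$, and on the order of an expansion or derivative. They never depend on $n$, $N$, $\Lambda$ or $\eta$.

\section{I.~~Preliminaries: Zero modes and local density}

We write $dz$ for the area element divided by $\pi$. The orbitals $\phi_m(z)=z^me^{-|z|^2/2}/\sqrt{m!}$ are orthonormal in $L^2=L^2(\mathbb C,dz)$. With $\psi(z)=\sum_m\phi_m(z)a_m$, one has
\begin{equation}
H=\int dz\,\psi^\dagger(z)^2\psi(z)^2,\qquad
[\psi(z),\psi^\dagger(w)]=K(z,w)=e^{z\bar w-|z|^2/2-|w|^2/2}.
\end{equation}
Here $K$ is the kernel of the LLL projector $\Pi$, and $|K(z,w)|=e^{-|z-w|^2/2}$. In particular, $|\phi_m|\le1$.

The zero modes with $k$ atoms and definite angular momentum $L$ are the products of $\Psi_k$ with homogeneous symmetric polynomials. They satisfy $L\ge k(k-1)$, with equality only for $\Psi_k$. In the sector $\hat L-2n\hat N=-n(n+1)$, which contains $\Psi_n$,
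\begin{equation}
L-k(k-1)=-(k-n)(k-n-1).
\end{equation}
The zero modes of this sector are therefore spanned by $\Psi_n$ and $\Psi_{n+1}$.

Let $D_n=\prod_{i<j\le n}(z_i-z_j)$ and $I_n=\int|D_n|^4\prod_ie^{-|z_i|^2}dz_i$, with $I_0=1$. As a polynomial in $z_{n+1}$, $D_{n+1}^2$ has the leading term $z_{n+1}^{2n}D_n^2$. Hence
\begin{equation}
a_{2n}\Psi_{n+1}=\sqrt{Z_n}\,\Psi_n,\qquad
a_m\Psi_{n+1}=0\quad(m>2n),\qquad
Z_n=\frac{(n+1)\,(2n)!\,I_n}{I_{n+1}}.
\label{top}
\end{equation}
It follows that $a_{2n}\Psi_n=0$ and $a_{2n}^2\Psi_{n+1}=0$. The orbital $2n$ thus holds at most one atom in either state, and $0<Z_n\le1$. The first values are $Z_0=1$, $Z_1=1/2$ and $Z_2=4/11$.

The density $\rho(z)=\psi^\dagger(z)\psi(z)$ counts the atoms in a normalized coherent orbital. Two atoms in this orbital have zero relative angular momentum, so that $\rho(\rho-1)/2\le H$. For any integer $\kappa\ge1$ we also have $(\rho-\kappa)(\rho-\kappa-1)\ge0$. Together, these give
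\begin{equation}
\rho(z)\le\frac{\kappa+1}{2}+\frac H\kappa,
\qquad\text{in particular}\qquad\rho(z)\le1+H.
\label{dens}
\end{equation}
The last inequality also appears in Ref.~\cite{Seidel}.

\section{II.~~Scaling of the edge matrix element}

This section proves Theorem 2. We fix $n\ge2$ and study the function $d(m)$ of Eq.~\eqref{d}.

\subsection{A.~Five exact values}

The center-of-mass operator $b=\sum_m\sqrt m\,a_{m-1}^\dagger a_m$ commutes with $H$ and $P$, annihilates every $\Psi_k$, and satisfies $[b,b^\dagger]=\hat N$. A zero mode $\chi$ with $k\geq1$ atoms and $L=k(k-1)+1$ is a multiple of $b^\dagger\Psi_k$. It therefore obeys
\begin{equation}
\|b\chi\|^2=k\|\chi\|^2.
\label{cm}
\end{equation}
Each $a_m$ commutes with $\psi(z)^2$ and so preserves $\ker H$. Thus Eq.~\eqref{cm} applies to $a_{2n-3}\Psi_n$, with $k=n-1$, and to $Pa_{2n+1}^\dagger\Psi_n$, with $k=n+1$. Commuting $b$ to the right gives
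\begin{equation}
b\,a_{2n-3}\Psi_n=-\sqrt{(2n-2)Z_{n-1}}\,\Psi_{n-1},\qquad
b\,Pa_{2n+1}^\dagger\Psi_n=\sqrt{(2n+1)Z_n}\,\Psi_{n+1}.
\end{equation}
In addition, $a_m\Psi_n=0$ for $m\ge2n-1$ by Eq.~\eqref{top}. Likewise $Pa_m^\dagger\Psi_n=0$ for $m\le2n-1$, since the angular momentum is too small for a zero mode. We obtain
\begin{equation}
\begin{array}{c|ccccc}
m&2n-3&2n-2&2n-1&2n&2n+1\\ \hline
d(m)&\ -2Z_{n-1}\ &\ -Z_{n-1}\ &0&\ Z_n\ &\ \frac{2n+1}{n+1}Z_n
\end{array}
\end{equation}
The ratio of the first two entries is the bosonic case of a relation of Mitra and MacDonald~\cite{Mitra}. The fourth difference is
\begin{equation}
\sum_{k=0}^4(-1)^k\binom4k\,d(2n-3+k)=2Z_{n-1}-\frac{2n+3}{n+1}Z_n.
\label{fourth}
\end{equation}

\subsection{B.~Smoothness from the bulk gap}

We now show that the left side of Eq.~\eqref{fourth} is $O(n^{-2}\ln^5n)$. The idea is that an added atom with nonzero energy forms an interacting pair, whose position moves only locally. We describe this pair by the auxiliary operator of Ref.~\cite{Seidel}, written in position space.

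\emph{The pair Hamiltonian.} Let $\mathcal F_k$ be the space of $k$ bosons in the LLL. Define $B:\mathcal F_{n+1}\to L^2\otimes\mathcal F_{n-1}$ by $(B\chi)(z)=\psi(z)^2\chi$, so that $H=B^\dagger B$. On $L^2\otimes\mathcal F_{n-1}$, let $\mathcal H=H+J$, where $H$ acts on the second factor and $J$ has the operator-valued kernel
\begin{equation}
J(z,w)=[\psi(z)^2,\psi^\dagger(w)^2]=2K(z,w)^2+4K(z,w)\,\psi^\dagger(w)\psi(z).
\label{J}
\end{equation}
All these operators are bounded at fixed $n$. The definition of $J$ as a commutator gives $BH=\mathcal HB$, as well as
\begin{equation}
\langle F,\mathcal HF\rangle=\|B^\dagger F\|^2
+\frac12\int dz\,dw\,\big\|\psi(w)^2F(z)-\psi(z)^2F(w)\big\|^2\ge0.
\end{equation}
To estimate $J$, we use
\begin{equation}
|\langle F(z),\psi^\dagger(w)\psi(z)G(w)\rangle|\le\|\psi(w)F(z)\|\,\|\psi(z)G(w)\|,
\label{cs}
\end{equation}
followed by Eq.~\eqref{dens} and Young's convolution inequality. Note that $\int dw\,|K|^2=1$ and $\int dw\,|K|=2$. Taking $\kappa=16$, we find $J\ge-2-8(17/2+H/16)$, that is, $\mathcal H\ge H/2-70$. Since $\mathcal H\ge0$, it follows that
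\begin{equation}
1+H\le141\,(1+\mathcal H).
\label{compare}
\end{equation}
We set $R=(1+\mathcal H)^{-1}$, so that $\|R\|\le1$ and $B(1+H)^{-1}=RB$.

\emph{Commutators with the position.} Let $E_\xi$ be the unitary multiplication by $e^{\xi z-\bar\xi\bar z}$ on $L^2$. For an operator $Y$ such that $E_\xi YE_\xi^{-1}$ is smooth in norm, define $\ad^kY=\partial_\xi^k(E_\xi YE_\xi^{-1})|_{\xi=0}$. This is the $k$-fold commutator with $z$. It obeys the Leibniz rule and multiplies a kernel by $(z-w)^k$. Because their kernels decay as Gaussians, $\Pi$ and $J$ are smooth in this sense, and so is $R$.

Young's inequality gives $\|\ad^k\Pi\|\le C$. Using Eq.~\eqref{cs} and $\rho\le1+H$, it also gives
\begin{equation}
\|(1+H)^{-1/2}(\ad^kJ)(1+H)^{-1/2}\|\le C.
\end{equation}
By Eq.~\eqref{compare}, $\|R^{1/2}(\ad^kJ)R^{1/2}\|\le C$. As $\ad H=0$, the operator $\ad^kR$ is a finite linear combination of products $R(\ad^{k_1}J)R\cdots(\ad^{k_l}J)R$. Hence $\|\ad^kR\|\le C$. The Leibniz rule and $\|R\|\le1$ then yield
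\begin{equation}
\|\ad^k(R^i)\|\le C\,i^k\qquad(i\geq1,\ k\le4).
\label{powers}
\end{equation}

\emph{Application to $d(m)$.} Define $\Gamma:L^2\to L^2\otimes\mathcal F_{n-1}$ by $(\Gamma f)(z)=2f(z)\psi(z)\Psi_n$. This map commutes with $E_\xi$, and $\|\Gamma\|\le2$ by Eq.~\eqref{dens}. Since $\psi(z)^2\Psi_n=0$, we have $Ba_m^\dagger\Psi_n=\Gamma\phi_m$. Set
\begin{equation}
X=\sum_{i=1}^j\Pi\,\Gamma^\dagger R^i\,\Gamma\,\Pi,\qquad
j=\left\lceil\frac{3\ln(n+1)}{\ln(1+\gamma)}\right\rceil.
\end{equation}
By Eq.~\eqref{powers}, $\|\ad^4X\|\le Cj^5$. Moreover, $\sum_{i=1}^jB^\dagger R^iB=\sum_{i=1}^jH(1+H)^{-i}=1-(1+H)^{-j}$. Conservation of angular momentum then shows that $X\phi_m=x_m\phi_m$, with
\begin{equation}
x_m=\big\langle a_m^\dagger\Psi_n,\,[1-(1+H)^{-j}]\,a_m^\dagger\Psi_n\big\rangle.
\end{equation}
The gap~\eqref{gap} implies $\|(1+H)^{-j}-P\|\le(n+1)^{-3}$. Since $\|a_m^\dagger\Psi_n\|^2=1+\|a_m\Psi_n\|^2\le n+1$, we get
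\begin{equation}
|x_m-1+d(m)|\le(n+1)^{-2}.
\label{xd}
\end{equation}
Finally, $z^k\phi_m$ is proportional to $\phi_{m+k}$, so that
\begin{equation}
\langle\phi_{m+4},(\ad^4X)\phi_m\rangle
=\sqrt{\frac{(m+4)!}{m!}}\ \sum_{k=0}^4(-1)^k\binom4k\,x_{m+k}.
\end{equation}
For $m=2n-3$, the square root is at least $n^2$, and the sum is therefore $O(n^{-2}\ln^5n)$. Together with Eqs.~\eqref{fourth} and~\eqref{xd}, this proves the recursion~\eqref{rec}.

\subsection{C.~Solving the recursion}

We have $(2n+3)/(2n+2)=\sqrt{(n+2)/(n+1)}+O(n^{-2})$ and $Z_n\le1$. Equation~\eqref{rec} thus becomes
\begin{equation}
\sqrt{n+2}\,Z_n-\sqrt{n+1}\,Z_{n-1}=O(n^{-3/2}\ln^5n).
\end{equation}
The right side is summable. Hence $\sqrt{n+2}\,Z_n$ converges to some $A\ge0$, with a remainder $O(n^{-1/2}\ln^5n)$. This is Eq.~\eqref{edge}.

To bound $A$, let $G_n=\prod_{k=0}^{n-1}2^kk!$. The $n\times n$ matrix with entries $z_i^k/\sqrt{2^kk!}$ has determinant $\pm D_n/\sqrt{G_n}$, and its $i$th row has a squared norm of at most $e^{|z_i|^2/2}$. Hadamard's inequality and the orthogonality of monomials give, respectively,
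\begin{equation}
|D_n|^2\prod_ie^{-|z_i|^2/2}\le G_n,\qquad
\int|D_n|^2\prod_ie^{-|z_i|^2/2}dz_i=n!\,2^nG_n.
\end{equation}
Therefore $I_n\le n!\,2^nG_n^2$, and Eq.~\eqref{top} yields
\begin{equation}
\prod_{k=0}^{n-1}Z_k=\frac{n!}{I_n}\prod_{k=0}^{n-1}(2k)!
\ \ge\ \prod_{k=0}^{n-1}\frac{1}{2\cdot4^k}\binom{2k}{k}.
\end{equation}
Multiply the $k$th factor on each side by $\sqrt{k+2}$ and take $n$th roots. The geometric means of a convergent positive sequence converge to its limit, also when that limit is zero. Since $4^{-k}\binom{2k}k\sim(\pi k)^{-1/2}$, we conclude that $A\ge1/(2\sqrt\pi)$. This proves Theorem 2. As every $Z_n$ is positive, it also follows that
\begin{equation}
C^{-1}\le(n+1)^{1/4}\sqrt{Z_n}\le C\qquad\text{for all }n\ge0.
\label{twosided}
\end{equation}

\section{III.~~Uniform control of virtual excitations}

From now on, we work in the sector of $\Psi_n$, where $P$ has rank two. We write
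\begin{equation}
a=a_{2n},\qquad V=a+a^\dagger,\qquad\hat q=\hat N-n,\qquad Q=1-P,
\end{equation}
and let $S$ be the inverse of $H$ on the range of $Q$, with $SP=0$. Up to a multiple of the identity, Eq.~\eqref{model} reads $H-\Delta\hat q+\Omega V$. A \emph{word} is a finite product of the operators $a$, $a^\dagger$ and $S$.

\emph{Lemma.} For every word $W$, the norms $\|W\Psi_n\|$ and $\|W\Psi_{n+1}\|$ are bounded by a constant that depends only on $\gamma$ and on the length of $W$.

\emph{Proof.} Let $B_k(z)=\phi_{2n}(z)^k\psi(z)^{2-k}$ for $k=0,1,2$. These operators commute with $a$, while $[B_0,a^\dagger]=2B_1$, $[B_1,a^\dagger]=B_2$ and $[B_2,a^\dagger]=0$. Every iterated commutator $H'$ of $H$ with $a$ and $a^\dagger$ is therefore a bounded multiple of some $\int dz\,B_k^\dagger B_l$. For each $k$,
\begin{equation}
\int dz\,B_k^\dagger(z)B_k(z)\le1+H.
\end{equation}
This follows from the definition of $H$ for $k=0$, from Eq.~\eqref{dens} for $k=1$, and from $|\phi_{2n}|\le1$ for $k=2$. By the Cauchy-Schwarz inequality, $\|(1+H)^{-1/2}H'(1+H)^{-1/2}\|\le C$.

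The gap~\eqref{gap} gives
\begin{equation}
S=\frac1{2\pi i}\oint_{|\zeta|=\gamma/2}\frac{d\zeta}{\zeta}\,(H-\zeta)^{-1},
\qquad\|(1+H)(H-\zeta)^{-1}\|\le C\ \text{ on the contour}.
\end{equation}
An iterated commutator of $(H-\zeta)^{-1}$ is a finite sum of products in which resolvents alternate with operators $H'$, with a resolvent at each end. Inserting factors $(1+H)^{\pm1/2}$ bounds each product. Thus every iterated commutator of $S$ with $a$ and $a^\dagger$ is bounded, uniformly in $n$.

Now move all factors $a$ and $a^\dagger$ in $W$ to the right of all factors $S$. This produces a finite sum of terms, each a uniformly bounded operator times a monomial in $a$ and $a^\dagger$. The monomials are bounded on $\Psi_n$ and $\Psi_{n+1}$, where the orbital $2n$ holds at most one atom. \hfill$\square$

We call a vector function of $s\in[0,1]$, and possibly of $\lambda\in[0,1]$, \emph{regular} if it is a linear combination of vectors $W\Psi_n$ and $W\Psi_{n+1}$ with the following properties. The number and the lengths of the words are bounded by constants. The coefficients are smooth, and they and each of their derivatives are bounded by constants. By the lemma, a regular function has norm $O(1)$. Regularity is preserved by $\partial_s$, $V$, $S$ and $\hat q$, the last of which acts on each such vector as a bounded number. It is also preserved by $P$ and $Q$, because the overlaps with $\Psi_n$ and $\Psi_{n+1}$ are bounded. We call a function \emph{flat} if it vanishes with all its $s$-derivatives at $s=0$ and $s=1$.

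The next two sections construct approximate solutions in the manner of higher-order adiabatic theory~\cite{Adiabatic}. Since $V(1+\hat N)^{-1/2}$ is bounded and $H$ conserves $\hat N$, the Dyson series in $V$ converges on vectors of bounded atom number and defines a unitary propagator. Our approximate solutions are such vectors. By Duhamel's formula, their distance from the exact solution is at most the integrated norm of their residual in the Schr\"odinger equation. By unitarity, the errors of successive steps or cycles at most add up.

The same arguments cover a finite reservoir of $\mathcal N\ge2N$ noninteracting atoms in one mode. In that case $a^\dagger$ is replaced by $a^\dagger(1-\hat N/\mathcal N)^{1/2}$. The new factor acts on each word vector as a number in $[0,1]$, and it reduces $Z_n$ by at most a factor of two.

\section{IV.~~Laughlin-state preparation using slow lifts}

Set $r=N^{-1/4}$, $\beta=r(n+1)^{1/4}$ and $v(s)=2s-1$, so that $r,\beta\le1$. For the schedule~\eqref{lift}, the Schr\"odinger equation reads
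\begin{equation}
i\chi'=\big[\Lambda^2r^{-2}H+\Lambda\beta r^{-1}uV-\Lambda v\hat q\big]\chi,
\label{liftSE}
\end{equation}
where the prime denotes $\partial_s$. In the basis $(\Psi_n,\Psi_{n+1})$, define
\begin{equation}
h(s)=P(\beta r^{-1}uV-v\hat q)P=\begin{pmatrix}0&\mu u\\ \mu u&-v\end{pmatrix},
\qquad\mu=(n+1)^{1/4}\sqrt{Z_n}.
\end{equation}
By Eq.~\eqref{twosided}, the splitting $(v^2+4\mu^2u^2)^{1/2}$ is bounded below, and all derivatives of $h$ are bounded above. Let $e(s)$ be the lower eigenvalue and $f(s)$ the smooth, real, normalized eigenvector with $f(0)=\Psi_n$. Then $f$ is regular, $f'$ is flat, and $f(1)=\pm\Psi_{n+1}$.

We write $\chi=\exp(-i\Lambda\int_0^se)\,(p+r\Lambda^{-1}g)$, with $p=Pp$ and $g=Qg$. Apart from the phase factor, the two components of the residual of Eq.~\eqref{liftSE} are
\begin{align}
\mathcal R_P&=ip'-\Lambda(h-e)p-\beta uPVg,\\
\mathcal R_Q&=-\frac\Lambda r\Big\{Hg+\beta uQVp
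-\frac r\Lambda\big[r(e+v\hat q)-\beta uQV\big]g-\frac{ir^2}{\Lambda^2}g'\Big\}.
\end{align}
Insert $p=\sum_{j=0}^M\Lambda^{-j}p_j$ and $g=\sum_{j=0}^M\Lambda^{-j}g_j$. The successive orders cancel if $(h-e)p_0=0$ and
\begin{align}
g_j&=S\big\{-\beta uVp_j+r[r(e+v\hat q)-\beta uV]g_{j-1}+ir^2g_{j-2}'\big\},\label{gj}\\
(h-e)p_{j+1}&=ip_j'-\beta uPVg_j,\label{pj}
\end{align}
with $g_{-1}=g_{-2}=0$.

To solve these equations, write $p_j=c_jf+p_j^\perp$, with $p_j^\perp\perp f$ and $p_0^\perp=0$. Suppose that $p_j^\perp$ and all lower orders are known. Equation~\eqref{pj} is solvable when its right side is orthogonal to $f$. By Eq.~\eqref{gj} and $\langle f,f'\rangle=0$, this condition is the linear equation
\begin{equation}
ic_j'+\beta^2u^2\langle f,VSVf\rangle\,c_j=\text{known terms}.
\end{equation}
Its coefficient and its source have bounded derivatives by the lemma. We solve it with $c_j(0)=\delta_{j0}$. Equations~\eqref{gj} and~\eqref{pj} then give $g_j$ and $p_{j+1}^\perp$. By induction, all these functions are regular. Since $u$ and $f'$ are flat, so are all $g_j$ and $p_j^\perp$.

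The uncancelled part of $\mathcal R_P$ is $\Lambda^{-M}(ip_M'-\beta uPVg_M)$. Every uncancelled term in the braces of $\mathcal R_Q$ is $O(r\Lambda^{-M-1})$. Both residuals are therefore $O(\Lambda^{-M})$. By flatness, the approximate solution starts at $\Psi_n$ and ends at a multiple of $\Psi_{n+1}$. This multiple has modulus $1+O(\Lambda^{-M})$, because the exact solution is normalized.

After $N$ steps, the error is at most $CN\Lambda^{-M}$, and the time is $T=\Lambda^2N^{3/2}$. Take $M\ge2/\delta$ and $\Lambda=(C'N/\eta)^{1/M}$. For a large enough constant $C'$, the error is below $\eta$ and $|\Omega|,|\Delta|\le1$. This proves Eq.~\eqref{Tlift}.

\section{V.~~Laughlin-state preparation using repeated pulses}

\subsection{A.~A single pulse}

With $s=t/\Lambda$, a pulse~\eqref{pulse} of area $\lambda\in[0,1]$ obeys $i\chi'=(\Lambda H+\lambda uV)\chi$. Let $U(\lambda)$ be its propagator, and let $\Phi=P\Phi$ be a unit vector. Define $\chi_j=p_j+g_j$, with $p_j=Pp_j$ and $g_j=Qg_j$, by
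\begin{equation}
g_0=0,\qquad ip_j'=\lambda uPV\chi_j,\quad p_j(0)=\delta_{j0}\Phi,\qquad
g_{j+1}=S(ig_j'-\lambda uV\chi_j).
\label{pulserec}
\end{equation}
The equation for $p_j$ is a linear system in two dimensions with bounded coefficients. By induction, every $\chi_j$ is regular in $(s,\lambda)$ and every $g_j$ is flat. Moreover, $H\chi_0=0$ and $H\chi_{j+1}=i\chi_j'-\lambda uV\chi_j$. The sum $\sum_{j=0}^M\Lambda^{-j}\chi_j$ therefore has the residual $\Lambda^{-M}(i\chi_M'-\lambda uV\chi_M)$. It follows that
\begin{equation}
\|U(\lambda)\Phi-U_M(\lambda)\Phi\|\le C\Lambda^{-M},\qquad
U_M(\lambda)\Phi=\sum_{j=0}^M\Lambda^{-j}p_j(1).
\label{onepulse}
\end{equation}
Here $U_M$ is a $2\times2$ matrix whose $\lambda$-derivatives are bounded by constants. Since $U$ is unitary, the singular values of $U_M$ are $1+O(\Lambda^{-M})$. By polar decomposition, $U_M$ lies within $O(\Lambda^{-M})$ of a unitary $2\times2$ matrix $\bar U$.

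\subsection{B.~Choosing the pulse area}

Consider the transfer amplitude $\theta(\lambda)=\langle\Psi_{n+1},U_M(\lambda)\Psi_n\rangle$. In Eq.~\eqref{pulserec}, every $g_j$ is $O(\lambda)$, so that $p_j=O(\lambda^2)$ for $j\ge1$. Also, $p_0(1)=e^{-i\lambda PVP}\Phi$. Hence
\begin{equation}
\theta(0)=0,\qquad\partial_\lambda\theta(0)=-i\sqrt{Z_n}.
\end{equation}
On $[0,1/\Lambda]$, the function $\theta$ differs by $O(\Lambda^{-M})$ from its Taylor polynomial of degree $M-1$. Markov's inequality~\cite{Markov} states that a polynomial $y$ of degree at most $M$ satisfies $\max|y'|\le(2M^2/\ell)\max|y|$ on an interval of length $\ell$. Applying it to the imaginary part of the Taylor polynomial gives
\begin{equation}
\max_{0\le\lambda\le1/\Lambda}|\theta(\lambda)|
\ \ge\ \frac{\sqrt{Z_n}}{2M^2\Lambda}-C\Lambda^{-M}
\ \ge\ \frac{\sqrt{Z_n}}{4M^2\Lambda}.
\label{markov}
\end{equation}
By Eq.~\eqref{twosided}, the last step holds for all $n<N$ once $\Lambda^{M-1}$ exceeds a large constant times $N^{1/4}$. For $k_n$ as in Eq.~\eqref{kn}, the right side is at least $\pi/(2k_n)$. The intermediate value theorem then provides a $\lambda_n\in[0,1/\Lambda]$ with
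\begin{equation}
|\theta(\lambda_n)|=\sin\frac{\pi}{2k_n}.
\label{area}
\end{equation}

\subsection{C.~The full sequence}

On the doublet, the hold acts exactly as $e^{i\varphi_n\hat q}=\operatorname{diag}(1,e^{i\varphi_n})$. The diagonal entries of the unitary matrix $\bar U(\lambda_n)$ have equal moduli. We choose $\varphi_n\in[-\pi,\pi]$ so that the diagonal entries of $e^{i\varphi_n\hat q}\bar U(\lambda_n)$ are equal. Up to a global phase, this product is then
\begin{equation}
\begin{pmatrix}\cos\vartheta&-e^{-i\alpha}\sin\vartheta\\ e^{i\alpha}\sin\vartheta&\cos\vartheta\end{pmatrix},
\qquad\vartheta=\frac{\pi}{2k_n}+O(\Lambda^{-M}),
\end{equation}
for some real $\alpha$, where we used Eq.~\eqref{area} and $k_n\ge2$. Its $k_n$th power has the same form, with the angle $k_n\vartheta=\pi/2+O(k_n\Lambda^{-M})$. By Eq.~\eqref{onepulse}, $k_n$ exact cycles therefore take $\Psi_n$ to $\Psi_{n+1}$, up to a phase and an error $O(k_n\Lambda^{-M})$.

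Equation~\eqref{twosided} gives $\sum_{n<N}k_n\le C\Lambda N^{5/4}$. Each cycle lasts $2\Lambda$, so that
\begin{equation}
T\le C\Lambda^2N^{5/4},\qquad\text{total error}\le CN^{5/4}\Lambda^{1-M}.
\end{equation}
Take $M\ge1+5/(2\delta)$ and $\Lambda=(C'N^{5/4}/\eta)^{1/(M-1)}$. For a large enough constant $C'$, Eq.~\eqref{markov} holds, $|\Omega|,|\Delta|\le1$, and the total error is below $\eta$. Since $\Lambda^2\le C_\delta(N/\eta)^\delta$, this proves Eq.~\eqref{Tpulse} and completes the proof of Theorem 1.

\end{document}
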